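\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Gap}{\operatorname{Gap}}

\title{Balanced Allocations in Batches:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of randomly weighted balls into $n$ bins when the load information is refreshed only once every $b$ balls. The main theorem of Los and Sauerwald~\cite{LS22} bounds the gap between the maximum and the average load by $O(b/n+\log n)$, for $n\le b\le n^3$ and a wide class of processes.

We revisit this theorem and obtain two results:
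\begin{enumerate}
\item We give a self-contained proof of about two pages, valid for every $b\ge n$. It bounds a high moment of an exponential potential through Minkowski's inequality, and uses no concentration inequality other than Markov's.
\item Like the original argument, our proof needs each of the heaviest bins to have a negative bias. The statement in~\cite{LS22} assumes this only for prefix sums, and we show that in this form it is false: under those hypotheses the worst-case gap is $\Theta((b/n)\cdot\log n)$.
\end{enumerate}
The corrected theorem covers \textsc{Two-Choice}, $d$-\textsc{Choice}, $(1+\beta)$ and \textsc{Quantile}, with the same weight distributions and the same failure probability as in~\cite{LS22}.
\end{abstract}

\section{Introduction}

\textbf{Motivation.} An allocation of $m$ balls into $n$ bins is usually judged by its \emph{gap}, the amount by which the maximum load exceeds the average. If each ball joins the lighter of two random bins (\textsc{Two-Choice}), the gap is $\log_2\log n+O(1)$ with high probability, however large $m$ is~\cite{ABKU99,BCSV06}. In a parallel system, balls rarely see the current loads. The \emph{batched model} captures this by letting $b$ consecutive balls act on the same snapshot. The order of the gap in this model has a simple explanation: a light bin overshoots by about $b/n$ within one batch, and random fluctuations add at most about $\log n$. Our aim is a proof of comparable simplicity.

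\medskip\noindent
\textbf{Related Work.} Berenbrink, Czumaj, Englert, Friedetzky and Nagel~\cite{BCEFN12} introduced the model and proved an $O(\log n)$ gap for \textsc{Two-Choice} with $b=n$. Los and Sauerwald~\cite{LS22} treated larger batches, random weights and general processes. They impose a condition $\mathcal C_1$ on the prefix sums of the allocation probabilities and a condition $\mathcal C_2$ on the largest one. Their main theorem~\cite[Theorem~5.1]{LS22} states that for $n\le b\le n^3$, the gap is $O(b/n+\log n)$ with probability at least $1-n^{-2}$.

Their argument has three stages. The first is a drift theorem for the hyperbolic cosine potential of Peres, Talwar and Wieder~\cite{PTW15}, proved by a case analysis on the shape of the load vector. The second shows that this potential stays $O(n)$ over $\log^3 n$ batches. It uses two smoothing parameters, a truncation of the weights, a recovery lemma and Kutin's bounded differences inequality with a bad event~\cite{K02}. The third analyzes a steeper potential, which is killed if the first one becomes large.

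Later papers develop this method further. The drift theorem is generalized in~\cite{LS23b}, where only the weaker bound $O((b/n)\log n)$ is rederived for batches. A general concentration theorem with two smoothing parameters appears in~\cite{LSS23}. The same three stages are used in~\cite{LS23a} to obtain smaller gaps for nearly uniform processes, again for $b\le n^3$. For \textsc{Two-Choice} with unit weights and $b\le n\log n$, sharper bounds are proved in~\cite{LS22b}. We know of no earlier proof of the $O(b/n+\log n)$ bound that avoids the concentration stage.

\medskip\noindent
\textbf{Our Results.} The theorem cannot be proved exactly as printed. Its third stage uses that \emph{each} of the $\delta n$ heaviest bins is chosen with probability at most $(1-\epsilon)/n$. We call this condition $\mathcal P$. It holds for the standard processes, but it does not follow from $\mathcal C_1$ and $\mathcal C_2$.

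With $\mathcal P$ made explicit, we prove the bound $O(b/n+\log n)$ for all $b\ge n$ (Theorem~\ref{thm:main}). This includes the range $b>n^3$, which was left open in~\cite{LS22}. Without $\mathcal P$, we reprove the bound $O((b/n)\log n)$ of~\cite{LS22} (Theorem~\ref{thm:weak}) and exhibit a process that attains it (Proposition~\ref{pro:lower}). So the printed statement holds for $b=O(n)$, where we prove it, and fails whenever $b/n\to\infty$. Table~\ref{tab:results} lists these bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccc}
\textbf{Process} & \textbf{Batch Size} & \textbf{Weights} & \textbf{Gap Bound} & \textbf{Reference}\\ \hline
any with $\mathcal C_1,\mathcal C_2,\mathcal P$ & $b\ge n$ & random & $O(\frac bn+\log n)$ & Thm~\ref{thm:main}\\
any with $\mathcal C_1,\mathcal C_2$ & $b\ge n$ & random & $O(\frac bn\cdot\log n)$ & Thm~\ref{thm:weak}\\
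one with $\mathcal C_1,\mathcal C_2$ & $b\ge 192n$ & unit & $\Omega(\frac bn\cdot\log n)$ & Prop~\ref{pro:lower}\\ \hline
\end{tabular}
\caption{The bounds proved here, with all parameters of the conditions held constant.}
\label{tab:results}
\end{table}

Two ideas shorten the proof.
\begin{enumerate}
\item We \emph{multiply} the overload and underload potentials instead of adding them. The product is unchanged when all loads are shifted, so we may center them at the median. The drift inequality then follows from one summation by parts.
\item We bound the \emph{$L^q$ norm} of this potential for $q=3\log n$. By Minkowski's inequality, the norm obeys the same recurrence as the expectation. This removes the whole second stage, and turns the third into a linear recurrence with no killing.
\end{enumerate}

The other ingredients are borrowed. The two exponential potentials and the treatment of weights come from~\cite{PTW15}, and Lemma~\ref{lem:mgf} adapts the computation in~\cite[Lemma~4.1]{LS22}. Controlling a quantile with a flat potential and the bins above it with a steep one is the plan of~\cite{LS22}, which builds on~\cite{LS22a}; see also~\cite{TW14}. Summation by parts around a median is familiar from proofs of Cheeger's inequality~\cite{C97}, and Minkowski's inequality is a standard way to bound moments of random recurrences. Products of hyperbolic cosines were recently used by Okechukwu~\cite{O26} for a different problem in graphical allocation.

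\medskip\noindent
\textbf{Organization.} Section~\ref{sec:notation} defines the model. Section~\ref{sec:potential} bounds the moments of the potential. Sections~\ref{sec:weak} and~\ref{sec:main} deduce the two upper bounds, independently of each other. Section~\ref{sec:lower} gives the counterexample, and Section~\ref{sec:conclusions} concludes.

\section{Notation}\label{sec:notation}

\subsection{Batches and Weights}

There are $n\ge2$ bins, initially empty, and $\log$ is the natural logarithm. Let $x_i^t$ be the total weight in bin $i$ after $t$ balls, and put
\[
y_i^t:=x_i^t-\frac1n\sum_{j=1}^n x_j^t,\qquad \Gap(t):=\max_{i\in[n]}y_i^t .
\]
A batch starts at each time $t\in\{0,b,2b,\dots\}$. At that time we label the bins so that $x_1^t\ge\dots\ge x_n^t$, and we keep these labels until the batch ends. Our potentials are symmetric in the bins, so relabeling does not affect them.

Each of the $b$ balls of the batch independently chooses bin $i$ with probability $p_i$, and has an independent weight distributed as $W$. We write $\F^t$ for the history up to the start of the batch, including the labeling. The \emph{probability vector} $p$ may depend on $\F^t$, provided that the conditions assumed of it hold in every batch with the same parameters.

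As in~\cite{PTW15,LS22}, we assume $W\ge0$, $\E[W]=1$ and $\E[e^{\lambda W}]<\infty$ for some $\lambda>0$. We fix a constant $S\ge1$ such that
\begin{equation}\label{eq:weights}
\E[e^{zW}]\le 1+z+Sz^2\qquad\text{for all }|z|<\frac1{2S}.
\end{equation}
One choice is $S:=\max\{1,\,1/\lambda,\,\E[e^{\lambda W}]/\lambda^2\}$, since for $|z|\le\lambda$,
\[
\E[e^{zW}]-1-z\le\sum_{k\ge2}\frac{|z|^k\,\E[W^k]}{k!}\le\frac{z^2}{\lambda^2}\cdot\E[e^{\lambda W}].
\]
The constant called $S$ in~\cite{LS22} also satisfies~\eqref{eq:weights}.

\subsection{Conditions on the Process}

Let $\delta,\epsilon\in(0,1)$ and $C>1$. The first two conditions are those of~\cite{LS22}.
\begin{itemize}
\item \textbf{Condition $\mathcal C_1$:} $\sum_{i\le k}p_i\le(1-\epsilon)\frac kn$ for $1\le k\le\delta n$, and $\sum_{i\ge k}p_i\ge\big(1+\frac{\epsilon\delta}{1-\delta}\big)\frac{n-k+1}{n}$ for $\delta n+1\le k\le n$.
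\item \textbf{Condition $\mathcal C_2$:} $p_i\le\frac Cn$ for all $i\in[n]$.
\item \textbf{Condition $\mathcal P$:} $p_i\le\frac{1-\epsilon}{n}$ for all $i\le\delta n$.
\end{itemize}
Put $\eta:=\epsilon\delta$. Condition $\mathcal C_1$ is equivalent to the first inequality in
\begin{equation}\label{eq:prefix}
\frac kn-\sum_{i\le k}p_i\;\ge\;\frac\epsilon n\cdot\min\Big\{k,\frac{\delta(n-k)}{1-\delta}\Big\}\;\ge\;\frac\eta n\cdot\min\{k,n-k\}\qquad(1\le k<n).
\end{equation}
Thus both $\mathcal C_1$ and $\mathcal P$ become weaker as $\delta$ and $\epsilon$ decrease, and nothing is lost by giving them the same parameters.

If $p$ is non-decreasing, $\delta n$ is an integer and $p_{\delta n}\le(1-\epsilon)/n$, then $\mathcal P$ holds. So does $\mathcal C_1$, because the suffix averages of $p$ are non-decreasing. Hence all three conditions hold for the class $\mathcal D_0$--$\mathcal D_2$ of~\cite{LS22}. This class contains \textsc{Two-Choice}, $d$-\textsc{Choice}, $(1+\beta)$ and $\textsc{Quantile}(\delta)$ for constant $d\ge2$, $\beta\in(0,1]$ and $\delta\in(0,1)$. Our proofs do not require $p$ to be monotone.

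\section{Analysis of the Pair Potential}\label{sec:potential}

In this section we assume only $\mathcal C_1$, $\mathcal C_2$ and $b\ge n$. Fix a real number $q\ge1$ and let
\[
r:=\frac bn,\qquad \alpha:=\frac{\eta}{32C^2S\,(r+q)},\qquad \gamma:=q\alpha .
\]
This choice ensures that
\begin{equation}\label{eq:small}
4C^2\alpha r\le\frac\eta8\qquad\text{and}\qquad 2CS\gamma\le\frac\eta8 .
\end{equation}
The \emph{pair potential} of a load vector $x$ is
\[
\Gamma(x):=\frac1{n^2}\sum_{i,j\in[n]}e^{\alpha(x_i-x_j)},
\]
and we write $\Gamma^t:=\Gamma(x^t)$. We begin with the effect of one batch on a linear function of the loads.

\begin{lem}\label{lem:mgf}
Consider a batch starting at time $t$, and let $\Delta:=x^{t+b}-x^t$. For any $v\in[-1,1]^n$ with $\sum_kv_k^2\le2$,
\[
\E\big[e^{\gamma\langle v,\Delta\rangle}\,\big|\,\F^t\big]\le\exp\Big(\gamma r\Big(n\langle p,v\rangle+\frac\eta8\Big)\Big).
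\]
\end{lem}

\begin{proof}
The balls are independent given $\F^t$, so the left-hand side equals
\[
\Big(\sum_kp_k\,\E[e^{\gamma v_kW}]\Big)^b
\stackrel{(a)}{\le}\Big(1+\gamma\langle p,v\rangle+\frac{2CS\gamma^2}{n}\Big)^b
\stackrel{(b)}{\le}\exp\Big(\gamma r\Big(n\langle p,v\rangle+\frac\eta8\Big)\Big).
\]
Here $(a)$ uses $\mathcal C_2$ and~\eqref{eq:weights}, which applies as $\gamma<1/(2S)$, and $(b)$ uses $1+z\le e^z$ and~\eqref{eq:small}.
\end{proof}

The next lemma is deterministic, and takes the place of the drift theorem.

\begin{lem}\label{lem:drift}
For any $x_1\ge\dots\ge x_n$ and $\Gamma:=\Gamma(x)$,
\[
D:=\frac1n\sum_{i,j\in[n]}(p_j-p_i)\,e^{\alpha(x_i-x_j)}\;\ge\;\frac\eta2\cdot(\Gamma-1).
\]
\end{lem}

\begin{proof}
Let $h:=\lceil n/2\rceil$. For any sequence $g_1\ge\dots\ge g_n$ with average $\bar g$, summation by parts gives
\begin{align}
\sum_{i=1}^n\Big(\frac1n-p_i\Big)g_i
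&=\sum_{k=1}^{n-1}\Big(\frac kn-\sum_{i\le k}p_i\Big)(g_k-g_{k+1})\notag\\
&\stackrel{(a)}{\ge}\frac\eta n\sum_{k=1}^{n-1}\min\{k,n-k\}\,(g_k-g_{k+1})
\stackrel{(b)}{=}\frac\eta n\sum_{i=1}^n|g_i-g_h|\ge\eta\,|\bar g-g_h|.\label{eq:abel}
\end{align}
Here $(a)$ is~\eqref{eq:prefix}, and $(b)$ follows by writing each $|g_i-g_h|$ as a telescoping sum.

Neither $D$ nor $\Gamma$ changes when all loads are shifted, so we may assume $x_h=0$. Let $\Phi:=\frac1n\sum_ie^{\alpha x_i}$ and $\Psi:=\frac1n\sum_ie^{-\alpha x_i}$, so that $\Gamma=\Phi\Psi$. Applying~\eqref{eq:abel} to the non-increasing sequences $e^{\alpha x_i}$ and $-e^{-\alpha x_i}$,
\begin{align*}
D&=\Psi\sum_i\Big(\frac1n-p_i\Big)e^{\alpha x_i}+\Phi\sum_j\Big(\frac1n-p_j\Big)\big(-e^{-\alpha x_j}\big)\\
&\ge\eta\,\big(\Psi\,|\Phi-1|+\Phi\,|\Psi-1|\big)
=\eta\,\big(|\Gamma-\Psi|+|\Gamma-\Phi|\big)
\ge\eta\,\big(\Gamma-\min\{\Phi,\Psi\}\big).
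\end{align*}
The claim follows from $\min\{\Phi,\Psi\}\le\sqrt\Gamma\le(\Gamma+1)/2$.
\end{proof}

We now combine the two lemmas to bound the $q$-th moment of the potential.

\begin{lem}\label{lem:moment}
For every multiple $t\ge0$ of $b$, we have $\E[(\Gamma^t)^q]\le2^q$.
\end{lem}

\begin{proof}
Write $\|X\|:=\E[|X|^q]^{1/q}$ and $\|X\|_t:=\E[|X|^q\mid\F^t]^{1/q}$, and let $a:=\alpha r\eta/4\in(0,1)$.

Fix two bins $i,j$, possibly equal, and put $z:=\alpha r\,(np_i-np_j+\eta/8)$. By $\mathcal C_2$ and~\eqref{eq:small}, we have $|z|\le2C\alpha r\le1$ and $z^2\le\alpha r\eta/8$. Apply Lemma~\ref{lem:mgf} to the difference of unit vectors $v=\mathbf e_i-\mathbf e_j$ and take $q$-th roots. As $\gamma=q\alpha$, this gives
\[
\big\|e^{\alpha(\Delta_i-\Delta_j)}\big\|_t\le e^z\le1+z+z^2\le1+a-\alpha rn\,(p_j-p_i).
\]
By Minkowski's inequality, and then Lemma~\ref{lem:drift} for $x=x^t$,
\begin{align*}
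\|\Gamma^{t+b}\|_t
&\le\frac1{n^2}\sum_{i,j}e^{\alpha(x_i^t-x_j^t)}\cdot\big\|e^{\alpha(\Delta_i-\Delta_j)}\big\|_t
\le(1+a)\,\Gamma^t-\alpha rD\\
&\le(1+a)\,\Gamma^t-2a\,(\Gamma^t-1)=(1-a)\,\Gamma^t+2a.
\end{align*}
Taking $\|\cdot\|$ on both sides yields $\|\Gamma^{t+b}\|\le(1-a)\,\|\Gamma^t\|+2a$. Since $\Gamma^0=1$, induction gives $\|\Gamma^t\|\le2$.
\end{proof}

\section{An Upper Bound from the First Moment}\label{sec:weak}

The case $q=1$ already recovers~\cite[Theorem~4.2]{LS22}. For $b=O(n)$ and constant $\epsilon$, it also gives~\cite[Theorem~5.1]{LS22} as printed.

\begin{thm}\label{thm:weak}
Suppose that the process satisfies $\mathcal C_1$ and $\mathcal C_2$, and that the weights satisfy~\eqref{eq:weights}. Then for every $b\ge n$ and every multiple $m\ge0$ of $b$,
\[
\Pr\Big[\max_{i\in[n]}|y_i^m|\le\frac{320\,C^2S}{\epsilon\delta}\cdot\frac bn\cdot\log n\Big]\ge1-n^{-2}.
\]
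\end{thm}

\begin{proof}
Take $q:=1$, so that $1/\alpha\le64C^2Sr/\eta$. By Lemma~\ref{lem:moment} and Markov's inequality, $\Gamma^m\le2n^2$ with probability at least $1-n^{-2}$. In that case $e^{\alpha(x_i^m-x_j^m)}\le2n^4\le n^5$ for all $i,j$, so any two loads differ by at most $5\log n/\alpha$.
\end{proof}

\section{The Tight Upper Bound for All Batch Sizes $b\ge n$}\label{sec:main}

We now prove the main theorem. Condition $\mathcal P$ makes each heavy bin drift downwards, and Lemma~\ref{lem:moment} controls all other bins.

\begin{thm}\label{thm:main}
Suppose that the process satisfies $\mathcal C_1$, $\mathcal C_2$ and $\mathcal P$, and that the weights satisfy~\eqref{eq:weights}. There is a constant $\kappa=\kappa(\delta,\epsilon,C,S)$ such that for every $b\ge n$ and every multiple $m\ge0$ of $b$,
\[
\Pr\Big[\Gap(m)\le\kappa\cdot\Big(\frac bn+\log n\Big)\Big]\ge1-n^{-2}.
\]
\end{thm}

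\begin{proof}
Take $q:=3\log n\ge1$, and define the steeper potential $\Lambda^t:=\frac1n\sum_ie^{\gamma y_i^t}$. Consider a batch starting at time $t$. Lemma~\ref{lem:mgf} with $v=\mathbf e_i-(\frac1n,\dots,\frac1n)$ gives
\begin{equation}\label{eq:bin}
\E\big[e^{\gamma y_i^{t+b}}\,\big|\,\F^t\big]\le e^{\gamma y_i^t}\cdot\exp\Big(\gamma r\Big(np_i-1+\frac\eta8\Big)\Big).
\end{equation}

\textbf{Heavy bins [$i\le\delta n$]:} By $\mathcal P$, we have $np_i-1+\eta/8\le-\epsilon/2$. Also $\gamma r=\frac{\eta}{32C^2S}\cdot\frac{qr}{q+r}\ge\frac{\eta}{64C^2S}$, since $q,r\ge1$. So the right-hand side of~\eqref{eq:bin} is at most $\rho\cdot e^{\gamma y_i^t}$, for the constant
\[
\rho:=\exp\Big(-\frac{\epsilon\eta}{128C^2S}\Big)<1 .
\]

\textbf{Other bins [$i>\delta n$]:} By Jensen's inequality for the average over $j$, and since the bins are sorted,
\[
\Gamma^t=\frac1n\sum_k\frac1n\sum_je^{\alpha(x_k^t-x_j^t)}\ge\frac1n\sum_{k\le i}e^{\alpha y_k^t}\ge\delta\cdot e^{\alpha y_i^t}.
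\]
Hence $e^{\gamma y_i^t}\le(\Gamma^t/\delta)^q$. By $\mathcal C_2$ and~\eqref{eq:small}, the second factor in~\eqref{eq:bin} is at most $(e^{C\alpha r})^q\le2^q$. So the right-hand side of~\eqref{eq:bin} is at most $(2\Gamma^t/\delta)^q$.

\medskip
Averaging over the bins, taking expectations and using Lemma~\ref{lem:moment},
\[
\E[\Lambda^{t+b}]\le\rho\cdot\E[\Lambda^t]+(4/\delta)^q .
\]
Since $\Lambda^0=1$, induction gives $\E[\Lambda^m]\le(4/\delta)^q/(1-\rho)\le A^q$, where $A:=\frac{4}{\delta(1-\rho)}$. Finally, $e^{\gamma\Gap(m)}\le n\Lambda^m$, so by Markov's inequality,
\[
\Pr\Big[\Gap(m)>\frac{\log(eA)}{\alpha}\Big]\le\frac{n\cdot A^q}{(eA)^q}=n^{-2}.
\]
As $1/\alpha=32C^2S\,(b/n+3\log n)/\eta$, the theorem holds with $\kappa:=96\,C^2S\log(eA)/\eta$.
\end{proof}

The order $b/n+\log n$ cannot be improved for this class of processes, by the lower bounds in~\cite[Section~7]{LS22}.

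\begin{rem}
Both theorems also hold with random tie-breaking, where $p$ is averaged over each group of equally loaded bins. Averaging preserves $\mathcal C_2$ and leaves the sum $D$ in Lemma~\ref{lem:drift} unchanged. In the last proof, call a bin heavy if its whole group has labels at most $\delta n$. A heavy bin still has probability at most $(1-\epsilon)/n$. For any other bin, more than $\delta n$ bins have at least its load, which is all that the second case uses.
\end{rem}

\section{A Lower Bound without Condition $\mathcal P$}\label{sec:lower}

We now show that $\mathcal P$ cannot be dropped from Theorem~\ref{thm:main}. For $n$ divisible by $4$, consider the time-invariant probability vector
\begin{equation}\label{eq:example}
p_i:=\begin{cases}
0&\text{if $i\le n/2$ and $i$ is odd},\\[2pt]
\frac{3}{2n}&\text{if $i\le n/2$ and $i$ is even},\\[2pt]
\frac{5}{4n}&\text{if $i>n/2$}.
\end{cases}
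\end{equation}
Its entries sum to $\frac38+\frac58=1$. For $k\le n/2$, the $k$-th prefix sum is $\frac3{2n}\lfloor k/2\rfloor\le\frac34\cdot\frac kn$. Hence $\mathcal C_1$ holds with $\delta=1/2$ and $\epsilon=1/4$, the suffix inequalities being equalities, and $\mathcal C_2$ holds with $C=3/2$.

Under this vector, the heaviest bins lose against the average on the whole. However, every second one of them gains about $b/(2n)$ in each batch, and a shrinking set of bins keeps gaining for $\Omega(\log n)$ batches.

\begin{pro}\label{pro:lower}
Let $n\ge32$ be divisible by $4$, let $b\ge192n$, and put $\ell:=\lfloor\log_{16}(n/2)\rfloor$. For the process~\eqref{eq:example} with unit weights,
\[
\Pr\Big[\Gap(\ell b)\ge\frac\ell4\cdot\frac bn\Big]\ge1-\ell\cdot e^{-\sqrt{n/8}}.
\]
\end{pro}

\begin{proof}
Let $r:=b/n$. For $0\le j\le\ell$, let $\mathcal E_j$ be the event that at time $jb$ at least $4^{2\ell-j}$ bins have load at least $\frac54jr$. The event $\mathcal E_0$ always holds, and $\mathcal E_\ell$ implies $\Gap(\ell b)\ge\ell r/4$.

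Fix $j<\ell$ and a history $\F^{jb}$ in which $\mathcal E_j$ holds. Put $N:=4^{2\ell-j}$, so that $\sqrt{n/2}\le4^{\ell+1}\le N\le n/2$. Each of the $N/2$ bins labeled $2,4,\dots,N$ has load at least $\frac54jr$ and probability $\frac3{2n}$. If $\mathcal E_{j+1}$ fails, then some $N/4$ of these bins receive fewer than $\frac54r$ balls each in this batch.

For a fixed set of $N/4$ of these bins, the total number $X$ of balls received is binomial with mean $\mu=3Nr/8$. If each of them receives fewer than $\frac54r$ balls, then $X\le\frac56\mu$. The Chernoff bound $\Pr[X\le(1-\theta)\mu]\le e^{-\theta^2\mu/2}$ for $\theta\in(0,1)$~\cite[Theorem~4.5]{MU17} shows that this has probability at most $e^{-Nr/192}\le e^{-N}$. There are at most $2^{N/2}$ such sets, so
\[
\Pr[\mathcal E_j\cap\neg\mathcal E_{j+1}]\le2^{N/2}e^{-N}\le e^{-N/2}\le e^{-\sqrt{n/8}}.
\]
Summing over $j<\ell$ proves the claim.
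\end{proof}

For instance, when $b=n^2$ this process has a gap of $\Omega(n\log n)$ with high probability, whereas~\cite[Theorem~5.1]{LS22} asserts $O(n)$. The same contradiction arises for any $b\le n^3$ with $b/n\to\infty$.

The step that fails is the lemma on the drop of the steep potential in~\cite[Section~5.2]{LS22}. There, majorization is used to replace $p_i$ by $(1-\epsilon)/n$ for the heavy bins. Majorization applies to sums that are linear in $p$, but the factor by which a bin's contribution changes over a batch is a $b$-th power. Under $\mathcal P$ the replacement is valid term by term.

\section{Conclusions}\label{sec:conclusions}

We derived the $O(b/n+\log n)$ gap bound for weighted batched allocation, for every $b\ge n$, from one moment bound on the pair potential. The two terms correspond to the two constraints in~\eqref{eq:small}. The smoothing parameter must be $O(n/b)$ for a batch to be linearized, and $O(1/\log n)$ for a moment of order $\log n$ to be controlled. We also showed that a bias on prefix sums alone yields only $O((b/n)\log n)$.

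This distinction matters for graphical allocation, which need not satisfy $\mathcal P$: on a regular graph, a heavy vertex whose neighbors are all heavier is chosen with probability $2/n$. The $O(b/n+\log n)$ bound for bounded-degree expanders in~\cite[Section~6]{LS22} is deduced from the printed form of the main theorem, and we do not recover it. Determining the gap of that process for large batches is a natural next question.

\end{document}
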